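\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\W}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Extrapolation of stability and inversion]{Extrapolation of stability bounds and inversion norms to Muckenhoupt weights on doubling graphs and metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weighted stability and Wiener's lemma are known for matrices with a summable off-diagonal majorant. We remove the majorant and study the algebra $\W$ of \emph{all} linear operators, on a doubling graph or a doubling metric measure space, that satisfy the Muckenhoupt weighted estimates. It contains the Beurling algebras and the Calder\'on--Zygmund operators. In the first part we prove that an operator in $\W$ is bounded below on $L^p_w$ for every $A_p$-weight $w$ if and only if it is bounded below on the unweighted space $L^q$ for every $1<q<\infty$. In the second part we prove Wiener's lemma for $\W$: an operator in $\W$ that is invertible on every $L^q$ has its inverse in $\W$, with polynomial control of the weighted norms. Hence the union of the spectra on $L^p_w$ over $w\in A_p$ equals the union of the spectra on $L^q$ over $1<q<\infty$. Both results hold on every subinterval of exponents, with the corresponding limited-range class of weights. They fail for two-parameter weights.
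\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\rho)$ be a metric space with a Borel regular measure $\mu$ whose open balls satisfy
\begin{equation}\label{doubling}
0<\mu(B(x,2R))\le D\mu(B(x,R))<\infty .
\end{equation}
Three cases motivate this paper: (i) the vertex set of a connected simple graph with a doubling counting measure, where operators are matrices, as in the work of Fang, Shin and Sun \cite{FSS}; (ii) Euclidean space; and (iii) the boundary of a Lipschitz domain with its surface measure.

For $1<p<\infty$ and a weight $w$, write $L^p_w=L^p(w\,d\mu)$, with norm $\|\cdot\|_{p,w}$. The weight is omitted when $w=1$. A bounded operator $T$ on $L^p_w$ is \emph{stable} if its optimal lower bound
\[
\beta_{p,w}(T)=\inf_{u\ne0}\frac{\|Tu\|_{p,w}}{\|u\|_{p,w}}
\]
is positive. For matrices with enough off-diagonal decay, unweighted stability does not depend on the exponent \cite{ABK,SS09,SS19,Tes}. Sun \cite{Sun} showed that, in a Beurling algebra on the lattice, it does not depend on the Muckenhoupt weight either. Localized integral operators were treated in \cite{RSS}. Beurling algebras on doubling graphs were treated in \cite{FSS}, with polynomial control of the lower bounds.

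These results start from an integrable majorant of the kernel. The Muckenhoupt classes, however, are designed for operators such as singular integrals, which have no such majorant. For these operators stability does depend on the exponent, as the Ces\`aro matrix already shows (Example \ref{cesaro}). The natural question is then whether a Muckenhoupt weight can destroy stability when no change of exponent does.

In the first part of the paper we show that it cannot, and that no information about the kernel is needed. Let $\W$ be the algebra of all linear operators that are bounded on every $L^p_w$, $w\in A_p$, with a norm controlled by the $A_p$-bound of $w$. For $T\in\W$ and any fixed $p$, Theorem \ref{stab.thm} gives
\begin{equation}\label{intro.stab}
\beta_{p,w}(T)>0\ \text{ for all } w\in A_p
\quad\Longleftrightarrow\quad
\beta_q(T)>0\ \text{ for all } 1<q<\infty .
\end{equation}
More generally, stability on an interval of exponents $(p_-,p_+)$ is equivalent to stability for all weights in $A_{p/p_-}\cap RH_{(p_+/p)'}$.

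\medskip
A subalgebra is \emph{inverse-closed} in a larger algebra if it contains the inverse of each of its elements that is invertible in the larger one. Such a statement is called Wiener's lemma. It holds in $\mathcal B(\ell^2)$ for many algebras of localized matrices \cite{Jaf,GL,KB}, often with a quantitative bound for the inverse \cite{GK,SS19}. Polynomial bounds for Beurling algebras in the nonsymmetric algebras $\mathcal B(\ell^p_w)$ were obtained in \cite{FSS}. For Calder\'on--Zygmund operators the lemma fails in $\mathcal B(L^2)$: examples of Tchamitchian and Lemari\'e have inverses that are unbounded on some $L^q$ \cite{Tch,MC}.

In the second part we show that unboundedness on some $L^q$ is the only obstruction to weighted estimates for the inverse. Theorem \ref{inv.thm} states that $\W$ is inverse-closed in the algebra of operators bounded on all $L^q$, $1<q<\infty$, with polynomial norm control. In terms of spectra,
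\begin{equation}\label{intro.spec}
\bigcup_{w\in A_p}\sigma(T;L^p_w)=\bigcup_{1<q<\infty}\sigma(T;L^q),\qquad T\in\W .
\end{equation}

Rubio de Francia's theorem \cite{RdF,AM} passes from weighted to unweighted estimates. The main implication here goes the other way. Hyt\"onen and Lappas \cite{HL} extrapolated compactness among weighted spaces by interpolation. For stability, interpolation in the form of Shneiberg's theorem \cite{Shn} reaches only small powers $w^\varepsilon$ of a given weight. Weighted spectra have been computed for particular operators, notably Cauchy singular integral operators with piecewise continuous coefficients \cite{Spi,BK}. To our knowledge \eqref{intro.stab} and \eqref{intro.spec} are new for $\W$, and we have not found them in the literature for general Calder\'on--Zygmund operators.

The main observation is that the weighted estimates alone make the commutator of $T$ with the indicator of a well-chosen ball improve integrability. This gives interior regularity for the equation $Tu=f$, which we sum over the level sets of an $A_1$-weight. Commutators with cut-offs are a standard tool for Wiener's lemma \cite{SS09,FSS}. The iteration over exponents is of Moser type. The summation is related to the good-$\lambda$ arguments of \cite{CP,Shen,AM}, but uses level sets of the weight in place of those of the solution.

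Section 2 introduces the weights, the algebras and a notion of stability for pairs of exponents. Sections 3 and 4 treat stability and inversion. Theorem \ref{stab.thm} is proved in Section 3, and the remaining proofs are given in Section 5.

Notation: $p'$ is the conjugate exponent of $p$, and $\av{f}_{q,B}=(\mu(B)^{-1}\int_B|f|^q\,d\mu)^{1/q}$. The space $L^\infty_c$ consists of the bounded measurable functions with bounded support. Constants $C$, $N$ and those implied by $\lesssim$ depend only on $D$ and the exponents involved, unless stated otherwise.

\section{Preliminaries}

\subsection{Muckenhoupt weights on doubling spaces}
We may assume $D\ge2$, and we put $d=\log_2D$. Then
\begin{equation}\label{growth}
\mu(B(x,R'))\ge D^{-1}(R'/R)^d\mu(B(x,R)),\qquad 0<R'\le R .
\end{equation}
Let $M$ be the uncentered maximal operator over open balls. The sets $\{Mf>\lambda\}$ are open, and $|f|\le Mf$ almost everywhere. Put $[v]_{A_1}=\|Mv/v\|_\infty$, and let $[w]_{A_\tau}$ be the usual $A_\tau$-bound for $1<\tau<\infty$. We use three standard facts.
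\begin{itemize}
\item[(M1)] The norm of $M$ on $L^\tau_w$ is at most $C[w]_{A_\tau}^{1/(\tau-1)}$ \cite{HPR}.
\item[(M2)] If $w\in A_\tau$, then $\av{w}_{1+\varepsilon,B}\le C'\av{w}_{1,B}$ for all balls $B$. Here $\varepsilon>0$ and $C'$ depend only on $D$, $\tau$ and an upper bound for $[w]_{A_\tau}$ \cite{HPR}.
\item[(M3)] If $0<Mh<\infty$ almost everywhere and $0\le\theta<1$, then $[(Mh)^\theta]_{A_1}\lesssim1$. The proof in \cite{CR} uses only \eqref{doubling} and the weak type of $M$.
\end{itemize}

For $1\le p_-<p<p_+\le\infty$, let $A_p(p_-,p_+)$ be the class of weights for which
\begin{equation}\label{class}
[w]_{p;p_-,p_+}=\sup_B\av{w^{1/p}}_{s,B}\av{w^{-1/p}}_{r,B}<\infty,
\qquad \frac1s=\frac1p-\frac1{p_+},\quad \frac1r=\frac1{p_-}-\frac1p .
\end{equation}
This is the limited-range class $A_{p/p_-}\cap RH_{(p_+/p)'}$ of \cite{AM}. In particular $A_p(1,\infty)=A_p$. The class increases with the interval $(p_-,p_+)$, and
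\begin{equation}\label{dual}
[w^{1-p'}]_{p';p_+',p_-'}=[w]_{p;p_-,p_+}.
\end{equation}

\begin{prop}\label{weights.prop}
Let $1\le p_-<p<p_+\le\infty$.
\begin{itemize}
\item[(i)] Every $w\in A_p(p_-,p_+)$ belongs to $A_p(a,c)$ for some $p_-<a<p<c<p_+$. The numbers $a$, $c$ and a bound for $[w]_{p;a,c}$ depend on $w$ only through an upper bound for $[w]_{p;p_-,p_+}$.
\item[(ii)] If $0<Mh<\infty$ almost everywhere and $0\le\theta<1-p/p_+$, then $[(Mh)^\theta]_{p;p_-,p_+}\lesssim1$.
\item[(iii)] If $p_-<q<p_+$, $g\in L^q$ and $h\in L^{q'}$, then there is $w\in A_p(p_-,p_+)$ with $g\in L^p_w$ and $h\in L^{p'}_{w^{1-p'}}$.
\end{itemize}
\end{prop}

\subsection{Algebras of operators with weighted estimates}
Operators will map $\mathbb C^m$-valued functions to $\mathbb C^{m'}$-valued functions. We take $m=m'$ when discussing products or inverses. Let $\W(p_-,p_+)$ be the set of linear operators $T$ defined on $L^\infty_c$ with the following property. For each $p\in(p_-,p_+)$ there is a nondecreasing function $\phi_p$ such that
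\begin{equation}\label{W.def}
\|Tu\|_{p,w}\le\phi_p([w]_{p;p_-,p_+})\|u\|_{p,w},\qquad w\in A_p(p_-,p_+).
\end{equation}
By extrapolation \cite{RdF,AM} it suffices to check this for one $p$. We write $\W=\W(1,\infty)$, which is contained in every $\W(p_-,p_+)$.

Truncation shows that the extensions of $T$ to the various spaces $L^p_w$ agree on their intersections. Thus $\W(p_-,p_+)$ is an algebra. By \eqref{dual}, $T\in\W(p_-,p_+)$ implies $T^*\in\W(p_+',p_-')$.

For $p_-<a<b<p_+$ we use the submultiplicative norm
\[
\|T\|_{[a,b]}=\max\Big\{\|T\|_{\mathcal B(L^a)},\ \|T\|_{\mathcal B(L^b)},\ \sup_{0\ne h\in L^1}\|T\|_{\mathcal B(L^a_{(Mh)^{1-a/b}})}\Big\}.
\]
It is finite by Proposition \ref{weights.prop}(ii). The next proposition takes the place of off-diagonal decay.

\begin{prop}\label{off.prop}
Let $T\in\W(p_-,p_+)$ and $K=\|T\|_{[a,b]}$. Let $a\le q<r\le b$, $\theta=1-q/r$ and $u\in L^q$. Then
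\begin{equation}\label{FS}
\int|Tu|^q(Mh)^\theta\,d\mu\le K^q\int|u|^q(Mh)^\theta\,d\mu,\qquad h\in L^1 .
\end{equation}
For every nonempty Borel set $F$,
\begin{equation}\label{off}
\|\one_FTu\|_r^q\lesssim K^q\int\frac{|u(y)|^q}{\mu\big(B(y,\rho(y,F))\big)^\theta}\,d\mu(y).
\end{equation}
The integrand is read as $+\infty$ where $\rho(y,F)=0\neq u(y)$, and as $0$ where $u(y)=0$.
\end{prop}

\subsection{Stability for pairs of exponents}
For $q\le r$, we call $T$ \emph{$(q,r)$-stable with constant $\kappa$} if the following holds for all $\alpha,\beta>0$ and $u\in L^q+L^r$. Whenever
\[
Tu=f+g,\qquad \|f\|_q\le\alpha,\quad\|g\|_r\le\beta,
\]
there is a decomposition
\[
u=u'+u'',\qquad \|u'\|_q\le\kappa\alpha,\quad\|u''\|_r\le\kappa\beta .
\]
For $q=r$ this is stability on $L^q$. If $T$ has a left inverse on $L^q+L^r$ of norm at most $\kappa$ on both $L^q$ and $L^r$, then $T$ is $(q,r)$-stable with constant $\kappa$. Multiplying $\mu$ by a positive number changes neither this notion nor $\|T\|_{[a,b]}$.

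\begin{prop}\label{pair.prop}
If $T\in\W(p_-,p_+)$ is stable on $L^q$ for every $q\in(p_-,p_+)$, then it is $(a,b)$-stable for all $p_-<a\le b<p_+$.
\end{prop}

\section{Polynomial control on weighted stability bounds}

Given $a<b$, let $n$ be the least positive integer with $1-(a/b)^{1/n}\le1/(2d)$. Put
\begin{equation}\label{grid}
q_j=a(b/a)^{j/n},\qquad 0\le j\le n .
\end{equation}

\begin{thm}\label{stab.thm}
Let $1\le p_-<p<p_+\le\infty$ and $T\in\W(p_-,p_+)$. The following are equivalent.
\begin{itemize}
\item[(a)] $T$ is stable on $L^q$ for every $q\in(p_-,p_+)$.
\item[(b)] $T$ is stable on $L^p_w$ for every $w\in A_p(p_-,p_+)$.
\end{itemize}
Moreover, let $p_-<a<p<c<b<p_+$, and suppose that $T$ is $(a,q_j)$-stable with constant $\kappa$ for $0\le j\le n$. Then for all $w\in A_p(a,c)$ and $u\in L^a$,
\begin{equation}\label{main.est}
\|u\|_{p,w}\le C\kappa\big(\kappa\,\|T\|_{[a,b]}\,[w]_{p;a,c}\big)^N\|Tu\|_{p,w},
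\end{equation}
where $C$ and $N$ depend only on $D,a,p,c,b$.
\end{thm}

\begin{rem}
The Beurling algebra $\mathcal B_{1,0}$ of a doubling graph is contained in $\W$ \cite[Proposition 2.5]{FSS}, so the theorem applies to it. For the smaller algebras $\mathcal B_{r,\alpha}$, it is shown in \cite{FSS} that stability for a single exponent and weight suffices, and $p=1$ is allowed there. In $\W$ a single exponent does not suffice, by Example \ref{cesaro}.

Under (a), the constant $\kappa$ is finite by Proposition \ref{pair.prop}. We do not claim that it is polynomial in the numbers $1/\beta_q(T)$ for an arbitrary stable operator. For invertible operators one can take $\kappa$ to be the larger of $1/\beta_a(T)$ and $1/\beta_b(T)$; see Theorem \ref{inv.thm}.
\end{rem}

In the next three lemmas $T,a,b,\kappa$ are as in the second part of the theorem, and
\[
\|T\|_{[a,b]}=1,\qquad \gamma=1-a/b .
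\]
Note that then $\kappa\ge1$. The first lemma is an interior regularity estimate.

\begin{lem}\label{local.lem}
Let $B$ be a ball. Let $u\in L^a$ vanish outside $3B$, and suppose that $Tu=f+g$ on $2B$. Then for every Borel set $E\subset B$,
\[
\int_E|u|^a\,d\mu\lesssim\kappa^{na}\Big[\int_{2B}|f|^a\,d\mu+\Big(\frac{\mu(E)}{\mu(B)}\Big)^\gamma\Big(\int_{3B}|u|^a\,d\mu+\mu(B)\av{g}_{b,2B}^a\Big)\Big].
\]
\end{lem}

Localizing $u$ to $3B$ produces the error $g=-T(u\one_{X\setminus3B})$. For singular integrals with smooth kernels one controls it by maximal truncations. No such bound is available in $\W$, but the errors can be estimated in sum over a family of balls.

\begin{lem}\label{tail.lem}
Let $\{B_i\}$ be a countable family of balls with $\sum_i\one_{3B_i}\le N_0\one_\Omega$ for a Borel set $\Omega$. Then for $u\in L^\infty_c$,
\[
\sum_i\mu(B_i)\av{T(u\one_{X\setminus3B_i})}_{b,2B_i}^a\lesssim\int|u|^a(M\one_\Omega)^\gamma\,d\mu ,
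\]
with a constant that also depends on $N_0$.
\end{lem}

Applying both lemmas on the level sets of a weight gives the key estimate.

\begin{lem}\label{A1.lem}
Let $0<\theta<\gamma$ and $v\in A_1$. Then for every $u\in L^a$,
\[
\|u\|_{a,v^\theta}\le C(\kappa[v]_{A_1})^N\|Tu\|_{a,v^\theta}.
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{stab.thm}]
We begin with \eqref{main.est}. Put $K=\|T\|_{[a,b]}$. Replacing $T$ by $T/K$ replaces $\kappa$ by $K\kappa\ge1$, so we may assume $K=1$. Define
\[
\frac1r=\frac1a-\frac1p,\quad \frac1s=\frac1p-\frac1c,\quad \tau=1+\frac rs,\quad \theta=1-\frac ac,\quad \omega=w^{-r/p}.
\]
Then $0<\theta<\gamma$, $\theta r/a=\tau$ and $[\omega]_{A_\tau}=[w]_{p;a,c}^r$. By (M1), the norm $H$ of $M$ on $L^\tau_\omega$ satisfies $H\lesssim[w]_{p;a,c}^s$.

Let $h\ge0$ satisfy $\int h^{r/a}\omega\,d\mu=1$. Following Rubio de Francia, put
\[
v=\sum_{k\ge0}(2H)^{-k}M^k(h^{1/\theta}).
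\]
Then $v^\theta\ge h$, $[v]_{A_1}\le2H$ and $\|v\|_{\tau,\omega}\le2$. Lemma \ref{A1.lem} and H\"older's inequality with exponents $p/a$ and $r/a$ give
\[
\int|u|^ah\,d\mu\lesssim(\kappa H)^{Na}\int|Tu|^av^\theta\,d\mu
\le(\kappa H)^{Na}\|Tu\|_{p,w}^a\Big(\int v^\tau\omega\,d\mu\Big)^{a/r}.
\]
The supremum of the left side over $h$ is $\|u\|_{p,w}^a$. This proves \eqref{main.est}.

Assume (a), and let $w\in A_p(p_-,p_+)$. Choose $a,c$ by Proposition \ref{weights.prop}(i), and choose $b\in(c,p_+)$. Proposition \ref{pair.prop} provides a finite $\kappa$. Estimate \eqref{main.est} then holds on $L^\infty_c$, which is dense in $L^p_w$. This proves (b).

Conversely, suppose that $\beta_q(T)=0$ for some $q\in(p_-,p_+)$. Choose $u_k\in L^\infty_c$ with $\|u_k\|_q=1$ and $\|Tu_k\|_q\le8^{-k}$. Let $w$ be given by Proposition \ref{weights.prop}(iii) for
\[
g=\sum_{k\ge1}4^k|Tu_k|\in L^q,\qquad h=\sum_{k\ge1}2^{-k}|u_k|^{q-1}\in L^{q'} .
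\]
Then
\[
2^{-k}\le\int|u_k|h\,d\mu\le\|u_k\|_{p,w}\|h\|_{p',w^{1-p'}},
\qquad \|Tu_k\|_{p,w}\le4^{-k}\|g\|_{p,w}.
\]
Hence $\beta_{p,w}(T)=0$, and (b) fails.
\end{proof}

\section{Norm-controlled inversion}

\begin{thm}\label{inv.thm}
Let $1\le p_-<p<p_+\le\infty$ and $T\in\W(p_-,p_+)$. The following are equivalent.
\begin{itemize}
\item[(a)] $T$ is invertible on $L^q$ for every $q\in(p_-,p_+)$.
\item[(b)] $T$ is invertible on $L^p_w$ for every $w\in A_p(p_-,p_+)$.
\item[(c)] $T$ is invertible in the algebra $\W(p_-,p_+)$.
\end{itemize}
Suppose these hold. Let $p_-<a<p<c<b<p_+$, and put
\[
\kappa=\max\{\|T^{-1}\|_{\mathcal B(L^a)},\|T^{-1}\|_{\mathcal B(L^b)}\}.
\]
Then, with $C$ and $N$ depending only on $D,a,p,c,b$,
\begin{align}
\|T^{-1}\|_{\mathcal B(L^p_w)}&\le C\kappa\big(\kappa\,\|T\|_{[a,b]}\,[w]_{p;a,c}\big)^N,\qquad w\in A_p(a,c),\label{inv1}\\
\|T^{-1}\|_{[a,c]}&\le C\kappa\big(\kappa\,\|T\|_{[a,b]}\big)^N.\label{inv2}
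\end{align}
\end{thm}

\begin{cor}\label{spec.cor}
Let $p_-<p<p_+$ and $T\in\W(p_-,p_+)$. Then
\[
\bigcup_{w\in A_p(p_-,p_+)}\sigma(T;L^p_w)=\bigcup_{p_-<q<p_+}\sigma(T;L^q).
\]
If $T$ is Fredholm on $L^q$ for every $q\in(p_-,p_+)$, then it is Fredholm on $L^p_w$ for every $w\in A_p(p_-,p_+)$.
\end{cor}

\begin{rem}
On a finite graph, the constants in \eqref{inv1} and \eqref{inv2} do not depend on the number of vertices. The degree $N$ produced by the proof grows as $c$ approaches $b$. So over the whole class $A_p$ it depends on the $A_p$-bound, whereas the degree obtained in \cite{FSS} for Beurling algebras does not. What the inverse inherits in Theorem \ref{inv.thm} is the family of weighted estimates, and with it the off-diagonal bounds \eqref{off}. No pointwise kernel bound is assumed or asserted.
\end{rem}

We close with three examples. The first shows that the unweighted spectra of an operator in $\W$ can differ.

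\begin{ex}\label{cesaro}
On the path graph $\{1,2,\dots\}$, let $Hu(k)=k^{-1}\sum_{j\le k}u(j)$. Since $|Hu|\le Mu$, we have $H\in\W$. The spectrum of $H$ on $\ell^q$ is the disc $|\lambda-q'/2|\le q'/2$ \cite{Lei}. Its boundary consists of points $\lambda$ at which $\lambda-H$ is not stable, so stability depends on $q$. By Corollary \ref{spec.cor}, the spectra of $H$ on $\ell^p_w$, $w\in A_p$, fill exactly $\{0\}\cup\{\operatorname{Re}\lambda>0\}$.
\end{ex}

\begin{ex}
The algebra $\W$ contains the Calder\'on--Zygmund operators and the multiplications by bounded functions. It therefore contains all their finite sums and products, including systems. Whenever such an operator is invertible on an interval of Lebesgue exponents, its inverse satisfies all the limited-range weighted estimates for that interval.

For instance, let $S$ be the Beurling transform on $\mathbb C$, and let $\nu$ be measurable with $|\nu|\le k$, where $0<k<1$. The operator $I-\nu S$ is invertible on $L^q$ for $1+k<q<1+1/k$ \cite{AIS}. Hence it is invertible on $L^p_w$ for every $p$ in this interval and every $w\in A_p(1+k,1+1/k)$.

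Likewise, suppose that a Fourier multiplier $\psi$ defines an operator in $\W$, and that $1/\psi$ is a multiplier of every $L^q$, $1<q<\infty$. Then $1/\psi$ is a multiplier of every $L^p_w$, $w\in A_p$, with no smoothness assumption on $\psi$.
\end{ex}

The last example shows that the theorems are not formal consequences of interpolation and extrapolation, since those tools are also available for weights defined by rectangles.

\begin{ex}
On $\mathbb R^2$, let
\[
Gu(x,y)=\frac14\int_4^8\int_1^2u(sx,ty/s)\,dt\,ds .
\]
A change of variables bounds $|Gu|$ by a multiple of the strong maximal function of $u$. So $G$ satisfies the weighted estimates for all two-parameter $A_p$-weights. By Minkowski's inequality, $G$ has norm at most $1$ on every $L^q$.

Now take the two-parameter $A_2$-weight $w=|x|^{-1/2}|y|^{1/2}$. The substitution $u\mapsto u(sx,ty/s)$ multiplies the $L^2_w$-norm by $s^{1/2}t^{-3/4}\ge2^{1/4}$. In logarithmic coordinates on each quadrant, $G$ is therefore unitarily equivalent to convolution on $L^2(\mathbb R^2)$ with a nonnegative function of integral $\lambda\ge2^{1/4}$. Thus $\lambda-G$ is invertible on every $L^q$, but it is not stable on $L^2_w$.
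\end{ex}

\section{Proofs}

\subsection{Proof of Proposition \ref{weights.prop}}
Let $r,s$ be as in \eqref{class}. That condition says that $w^{s/p}\in A_{1+s/r}$, or equivalently that $w^{-r/p}\in A_{1+r/s}$. Applying (M2) to these two weights allows us to increase both $s$ and $r$. This proves (i).

For (ii), put $w=(Mh)^\theta$. Since $\theta s/p<1$, fact (M3) gives $\av{w^{1/p}}_{s,B}\lesssim\operatorname{ess\,inf}_Bw^{1/p}$. This implies \eqref{class}.

For (iii), we may enlarge $|g|$ and $|h|$ so that neither is the zero function. If $q=p$, take $w=1$. If $q>p$, choose $\tau>1$ with $\tau(1-p/q)<1-p/p_+$, and put
\[
w=\big(M(|h|^{q'/\tau})\big)^{\tau(1-p/q)} .
\]
Then $w\in A_p(p_-,p_+)$ by (ii). Since $M$ is bounded on $L^\tau$, we have $w\in L^{(q/p)'}$, so $g\in L^p_w$ by H\"older's inequality. Since $w\ge|h|^{q'(1-p/q)}$, we have $|h|^{p'}w^{1-p'}\le|h|^{q'}$, which is integrable. If $q<p$, apply this construction to $p',q'$ with $g$ and $h$ exchanged, and use \eqref{dual}.

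\subsection{Proof of Proposition \ref{off.prop}}
Fix $0\ne h\in L^1$. By the Stein--Weiss interpolation theorem \cite{SW}, the set of points $(1/q,1/r)$ for which
\[
\|(Mh)^{1/q-1/r}Tu\|_q\le K\|(Mh)^{1/q-1/r}u\|_q
\]
holds for all $u\in L^\infty_c$ is convex. It contains $(1/a,1/a)$, $(1/b,1/b)$ and $(1/a,1/b)$. This proves \eqref{FS} on $L^\infty_c$. Truncation and Fatou's lemma extend it to $L^q$.

By duality, $\|\one_FTu\|_r^q$ is the supremum of $\int|Tu|^qh^\theta\,d\mu$ over all $h\ge0$ that vanish off $F$ and have integral one. If a ball $B$ contains $y$ and meets $F$, then $B(y,\rho(y,F))\subset3B$. Hence
\[
Mh(y)\le D^2\mu\big(B(y,\rho(y,F))\big)^{-1}.
\]
Now \eqref{off} follows from $h\le Mh$ and \eqref{FS}.

\subsection{Proof of Proposition \ref{pair.prop}}
We use Shneiberg's theorem in the following form \cite{Shn}, \cite[Theorem A.1]{ABES}. Let $T$ map one Banach couple to another, with both endpoint norms at most $K$. Suppose that it has lower bound $\beta>0$ between the complex interpolation spaces of parameter $\vartheta_0\in(0,1)$. Then it has lower bound $\beta/5$ for $|\vartheta-\vartheta_0|\le\eta$, where $\eta>0$ depends only on $\vartheta_0$ and $\beta/K$. In particular, $\inf_{a\le q\le b}\beta_q(T)>0$ by compactness.

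In this proof, constants may depend on $T$. For $q<r$, rescaling shows that $(q,r)$-stability is equivalent to a lower bound for $T$ on $L^q(t\mu)+L^r(t\mu)$ that is uniform in $t>0$. All estimates below are uniform in $t$, which we suppress.

\emph{Step 1: nearby exponents.} Fix $\Delta>0$ so small that $[1/b-\Delta,1/a+\Delta]\subset(1/p_+,1/p_-)$. For $q\in[a,b]$ and $0\le\delta\le\Delta$, define $q_\pm$ by $1/q_\pm=1/q\mp\delta$. Put
\[
Y(\delta)=L^{q_-}+L^{q_+},\qquad Y(-\delta)=L^{q_-}\cap L^{q_+}.
\]
For $|\delta|\le\Delta$, let $\psi_\delta(x)=x^{1/q}e^{\delta|\log x|}$ for $x>0$, and $\psi_\delta(0)=0$. This function is increasing. Up to absolute constants, the unit ball of $Y(\delta)$ consists of the functions $u$ with $|u|\le\psi_\delta(F)$ for some $F\ge0$ with $\|F\|_1\le1$. Moreover
\[
\psi_\Delta^{1-\vartheta}\psi_{-\Delta}^\vartheta=\psi_{(1-2\vartheta)\Delta}.
\]
Hence the Calder\'on product $Y(\Delta)^{1-\vartheta}Y(-\Delta)^\vartheta$ is $Y((1-2\vartheta)\Delta)$, again up to absolute constants. For one inclusion, replace the two functions $F$ by their sum; for the other, use the same $F$ twice. This space has order continuous norm, so it equals $[Y(\Delta),Y(-\Delta)]_\vartheta$ by Calder\'on's theorem \cite{Cal}.

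At $\vartheta=1/2$ the space is $L^q$. Shneiberg's theorem therefore gives a lower bound on $Y(\delta)$ for all small $\delta\ge0$, uniformly in $q\in[a,b]$. So there is $\ell>0$ such that $T$ is $(r_0,r_1)$-stable whenever $a\le r_0\le r_1\le b$ and $1/r_0-1/r_1\le\ell$.

\emph{Step 2: gluing.} This step is in the spirit of Wolff's reiteration theorem \cite{Wol} and its version for subspaces \cite{KX}. Let $a\le r_0<r_1<r_2<r_3\le b$, and suppose that $T$ is $(r_0,r_2)$-stable and $(r_1,r_3)$-stable. We claim that it is $(r_0,r_3)$-stable.

Otherwise there are sequences of scalings $t$ and of functions $u$ such that
\[
\|u\|_\Sigma=1,\qquad \|Tu\|_\Sigma\to0,\qquad\text{where }\Sigma=L^{r_0}+L^{r_3}.
\]
Write $u=u_0+u_3$ and $Tu=f_0+f_3$, where $u_i$ is bounded in $L^{r_i}$ and $f_i\to0$ in $L^{r_i}$. The function
\[
g=Tu_0-f_0=f_3-Tu_3
\]
is bounded in $L^{r_0}\cap L^{r_3}$, and hence in $L^{r_1}\cap L^{r_2}$.

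Apply the two stability assumptions to $Tu_0=f_0+g$ and $Tu_3=-g+f_3$. We obtain $u_i=y_i+z_i$ for $i=0,3$, where $y_i\to0$ in $L^{r_i}$, $z_0$ is bounded in $L^{r_2}$, and $z_3$ is bounded in $L^{r_1}$. Also $z_i=u_i-y_i$ is bounded in $L^{r_i}$. Thus $z=z_0+z_3$ is bounded in $L^{r_1}\cap L^{r_2}$, and so is $Tz$.

On the other hand, $Tz=Tu-Ty_0-Ty_3\to0$ in $\Sigma$. So the measure of $E_\varepsilon=\{|Tz|>\varepsilon\}$ tends to zero for each $\varepsilon>0$. For $r_1<q<r_2$,
\[
\|Tz\|_q^q\le\varepsilon^{q-r_1}\|Tz\|_{r_1}^{r_1}+\mu(E_\varepsilon)^{1-q/r_2}\|Tz\|_{r_2}^q .
\]
Hence $Tz\to0$ in $L^q$. Stability on $L^q$ gives $z\to0$ in $L^q$, and therefore $u\to0$ in $\Sigma$. This contradiction proves the claim.

By dividing an interval of reciprocal exponents into thirds, Step 2 allows us to replace $\ell$ by $3\ell/2$. Finitely many repetitions complete the proof.

\subsection{Proof of Lemma \ref{local.lem}}
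Write $B=B(x,R)$, and rescale $\mu$ so that $\mu(B)=1$. Fix
\[
\alpha>\|\one_{2B}f\|_a,\qquad \beta>\|u\|_a+\|\one_{2B}g\|_b .
\]

We first estimate a commutator. Let $0\le j<n$, and let $z\in L^{q_j}$ vanish outside $3B$. For $t\in[R,2R]$ and $U=B(x,t)$, put
\[
[T,\one_U]z=T(\one_Uz)-\one_UTz=\one_{X\setminus U}T(\one_Uz)-\one_UT(\one_{X\setminus U}z).
\]
The distance from a point $y\in3B$ to whichever of $U$ and $X\setminus U$ does not contain it is at least $\delta=|\rho(x,y)-t|$. Since $\delta\le2R$ and $B\subset B(y,4R)$, estimate \eqref{growth} gives $\mu(B(y,\delta))\gtrsim(\delta/R)^d$. By \eqref{grid} we have $d(1-q_j/q_{j+1})\le1/2$. Thus \eqref{off} yields
\[
\|[T,\one_U]z\|_{q_{j+1}}^{q_j}\lesssim\int|z(y)|^{q_j}\Big(\frac{|\rho(x,y)-t|}R\Big)^{-1/2}d\mu(y).
\]
The last factor is integrable in $t$. Averaging shows that every subinterval of $[R,2R]$ of length $R/(2n)$ contains a radius $t$ for which
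\begin{equation}\label{comm}
\|[T,\one_{B(x,t)}]z\|_{q_{j+1}}\lesssim\|z\|_{q_j}.
\end{equation}

We now construct balls $U_j=B(x,t_j)$ with $t_0=3R$ and
\[
\Big(2-\frac jn\Big)R\le t_j\le\Big(2-\frac jn+\frac1{2n}\Big)R,\qquad 1\le j\le n .
\]
We also construct functions $u_j',u_j''$ that vanish outside $U_j$ and satisfy
\begin{equation}\label{induct}
\one_{U_j}u=u_j'+u_j'',\qquad \|u_j'\|_a\lesssim\kappa^j\alpha,\qquad \|u_j''\|_{q_j}\lesssim\kappa^j\beta .
\end{equation}
Start with $u_0'=0$ and $u_0''=u$.

Given \eqref{induct} for some $j<n$, choose $t_{j+1}$ in its prescribed interval so that \eqref{comm} holds for $z=u_j''$. Put $U=U_{j+1}$. Since $U\subset U_j\cap2B$,
\[
T(\one_Uu)=\Big(\one_Uf+[T,\one_U]u_j'\Big)+\Big(\one_Ug+[T,\one_U]u_j''-\one_UT(\one_{X\setminus U_j}u)\Big).
\]
The first bracket has $L^a$-norm at most $\alpha+2\|u_j'\|_a\lesssim\kappa^j\alpha$.

We estimate the second bracket in $L^{q_{j+1}}$. Its first term has norm $\lesssim\beta$ by H\"older's inequality. Its second term has norm $\lesssim\kappa^j\beta$ by \eqref{comm}. The set $3B\setminus U_j$ lies at distance at least $R/(2n)$ from $U$. So \eqref{off}, with exponents $a$ and $q_{j+1}$, shows that the third term has norm $\lesssim\|u\|_a\le\beta$.

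Apply $(a,q_{j+1})$-stability to $\one_Uu$, and multiply the resulting decomposition by $\one_U$. This gives \eqref{induct} for $j+1$.

Finally, $B\subset U_n$ and $q_n=b$. Therefore
\[
\|\one_Eu\|_a\le\|u_n'\|_a+\mu(E)^{1/a-1/b}\|u_n''\|_b\lesssim\kappa^n\big(\alpha+\mu(E)^{\gamma/a}\beta\big).
\]
Let $\alpha$ and $\beta$ decrease to their lower bounds, and take $a$-th powers.

\subsection{Proof of Lemma \ref{tail.lem}}
We may assume that the family is finite. Put
\[
\nu=\sum_i\one_{3B_i},\qquad \tilde u=2^\nu u,
\]
so that $|\tilde u|\le2^{N_0}|u|$. Let $\varepsilon_i$ be independent random variables, uniform on $\{0,1\}$. Let $Z$ be the union of the balls $3B_i$ with $\varepsilon_i=1$.

Conditionally on $\varepsilon_i=1$, a point $y\notin3B_i$ lies outside $Z$ with probability $2^{-\nu(y)}$, while a point of $3B_i$ lies in $Z$. Hence
\[
u\one_{X\setminus3B_i}=\mathbb E\big(\tilde u\one_{X\setminus Z}\mid\varepsilon_i=1\big).
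\]
Put $F=T(\tilde u\one_{X\setminus Z})$. By linearity and convexity, the left side of the lemma is at most
\[
2\,\mathbb E\sum_{i:\,\varepsilon_i=1}\mu(2B_i)\av{F}_{b,2B_i}^a .
\]

Fix an outcome. For $\varepsilon_i=1$, let $h_i=\one_{2B_i}|F|^b/\av{F}_{b,2B_i}^b$, omitting indices with zero denominator. Let $h=\sum_ih_i$. Then
\[
\int h_i\,d\mu=\mu(2B_i),\qquad \int|F|^ah_i^\gamma\,d\mu=\mu(2B_i)\av{F}_{b,2B_i}^a .
\]
Also $\sum_ih_i^\gamma\le N_0(Mh)^\gamma$. By \eqref{FS}, the sum inside the expectation is at most
\[
N_0\int_{X\setminus Z}|\tilde u|^a(Mh)^\gamma\,d\mu .
\]

It remains to show that $Mh\lesssim M\one_\Omega$ outside $Z$. Let $y\notin Z$, and let $B$ be a ball containing $y$. Suppose that $B$ meets $2B_i$, where $\varepsilon_i=1$. Since $y\notin3B_i$, the radius of $B_i$ is at most twice that of $B$, and so $B_i\subset7B$. Therefore
\[
\int_Bh\,d\mu\le D\sum_{B_i\subset7B}\mu(B_i)\le DN_0\,\mu(\Omega\cap7B)\lesssim\mu(B)M\one_\Omega(y),
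\]
as required.

\subsection{Proof of Lemma \ref{A1.lem}}
The weights $\min(v,k)$ have $A_1$-bounds at most $[v]_{A_1}$. By monotone convergence we may assume that $v$ is bounded. Both sides of the desired inequality are then continuous in $u\in L^a$, so we may also assume $u\in L^\infty_c$.

For $\lambda>0$, put $\Omega_\lambda=\{Mv>\lambda\}$. We claim that for every $\Lambda\ge1$,
\begin{equation}\label{level}
\int_{\{v>\Lambda\lambda\}}|u|^a\,d\mu\lesssim\kappa^{na}\Big(\int_{\Omega_\lambda}|Tu|^a\,d\mu+\Lambda^{-\gamma}\int|u|^a(M\one_{\Omega_\lambda})^\gamma\,d\mu\Big).
\end{equation}
If $\Omega_\lambda=X$, this follows from $\|u\|_a\le\kappa\|Tu\|_a$.

Otherwise we take a Whitney covering. For each integer $k$, choose a maximal $2^{k-3}$-separated subset of
\[
\{x:2^k\le\rho(x,X\setminus\Omega_\lambda)<2^{k+1}\},
\]
and take the balls of radius $2^{k-3}$ about its points. The resulting balls $B_i$ cover $\Omega_\lambda$, and each $16B_i$ meets $X\setminus\Omega_\lambda$. By \eqref{doubling}, we have $\sum_i\one_{3B_i}\le N_0\one_{\Omega_\lambda}$, with $N_0$ depending only on $D$.

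It follows that $\av{v}_{1,B_i}\lesssim\lambda$. So the sets $E_i=B_i\cap\{v>\Lambda\lambda\}$ satisfy
\[
\mu(E_i)\lesssim\Lambda^{-1}\mu(B_i),
\]
and they cover $\{v>\Lambda\lambda\}$ up to a null set. Apply Lemma \ref{local.lem} to $u\one_{3B_i}$ and $E_i$, with
\[
f=Tu,\qquad g=-T(u\one_{X\setminus3B_i}).
\]
Sum over $i$, using Lemma \ref{tail.lem} and the fact that $M\one_{\Omega_\lambda}=1$ on $\Omega_\lambda$. This proves \eqref{level}.

Put $A=[v]_{A_1}$. Almost everywhere,
\[
\one_{\Omega_\lambda}\le\one_{\{Av>\lambda\}},\qquad M\one_{\Omega_\lambda}\le\min(1,A^2v/\lambda).
\]
Since $0<\theta<\gamma$,
\[
\int_0^\infty\theta\lambda^{\theta-1}\min(1,A^2v/\lambda)^\gamma\,d\lambda=\frac\gamma{\gamma-\theta}(A^2v)^\theta .
\]
Multiply \eqref{level} by $\theta\Lambda^\theta\lambda^{\theta-1}$ and integrate in $\lambda$. For some $C_0\ge1$ we obtain
\[
\|u\|_{a,v^\theta}^a\le C_0\kappa^{na}\Big((A\Lambda)^\theta\|Tu\|_{a,v^\theta}^a+A^{2\theta}\Lambda^{\theta-\gamma}\|u\|_{a,v^\theta}^a\Big).
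\]
Choose
\[
\Lambda=(2C_0\kappa^{na}A^{2\theta})^{1/(\gamma-\theta)}.
\]
The last term is then half of the left side, which is finite. Absorbing it proves the lemma.

\subsection{Proof of Theorem \ref{inv.thm}}
The implication (c)$\Rightarrow$(b) is immediate.

Assume (b). Then $T$ is stable on $L^p_w$, and $T^*$ is stable on $L^{p'}_{w^{1-p'}}$, for all $w\in A_p(p_-,p_+)$. By \eqref{dual} and Theorem \ref{stab.thm}, $T$ is stable on $L^q$ and $T^*$ is stable on $L^{q'}$ for every $q\in(p_-,p_+)$. This gives (a).

Assume (a). By Proposition \ref{pair.prop}, $T$ is injective on $L^q+L^r$ for all $q,r\in(p_-,p_+)$. Its inverses on the spaces $L^q$ therefore agree on intersections, and they define a single operator $S$. By interpolation, $S$ has norm at most $\kappa$ on $L^q$ for $a\le q\le b$. So $T$ is $(a,q_j)$-stable with constant $\kappa$ for every $j$.

Apply \eqref{main.est} to $u=Sf\in L^a$, where $f\in L^\infty_c$. This gives the bound \eqref{inv1} for $S$. The argument applies to every $p\in(p_-,p_+)$, so Proposition \ref{weights.prop}(i) shows that $S\in\W(p_-,p_+)$. Since $ST=TS=I$ on $L^\infty_c$, we obtain (c) and \eqref{inv1}.

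For \eqref{inv2}, fix $\theta$ with $1-a/c<\theta<1-a/b$. For $0\ne h\in L^1$, the weight
\[
v=(Mh)^{(1-a/c)/\theta}
\]
satisfies $[v]_{A_1}\lesssim1$ by (M3). Lemma \ref{A1.lem}, applied to $T/\|T\|_{[a,b]}$, bounds $S$ on $L^a_{(Mh)^{1-a/c}}$ as required. The norms of $S$ on $L^a$ and $L^c$ are at most $\kappa$.

\subsection{Proof of Corollary \ref{spec.cor}}
The identity of spectra is Theorem \ref{inv.thm} applied to $\lambda-T$.

For the Fredholm statement, choose $p_-<a<p<c<p_+$ with $w\in A_p(a,c)$. Given a finite family $\Phi=\{\varphi_1,\dots,\varphi_k\}\subset L^\infty_c$, choose balls $B_i$ containing the supports of $\varphi_i$, and put
\[
T_\Phi u=\Big(Tu,\ \one_{B_1}\!\int u\cdot\varphi_1\,d\mu,\ \dots,\ \one_{B_k}\!\int u\cdot\varphi_k\,d\mu\Big).
\]
Each new component is bounded by a multiple of $Mu$. Hence $T_\Phi\in\W(p_-,p_+)$.

For each $q\in[a,c]$, choose $\Phi$ separating the points of the finite-dimensional kernel of $T$ on $L^q$. Then $T_\Phi$ is injective with closed range, so it is stable on $L^q$. By Shneiberg's theorem it is also stable for nearby exponents. Enlarging $\Phi$ preserves stability. By compactness, one finite family therefore works for all $q\in[a,c]$.

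Theorem \ref{stab.thm}, applied on the interval $(a,c)$, shows that $T_\Phi$ is stable on $L^p_w$. Thus $T$ is bounded below on a closed subspace of $L^p_w$ of finite codimension. The same argument applies to $T^*$ on the dual space, so $T$ is Fredholm on $L^p_w$.

\begin{thebibliography}{99}

\bibitem{ABK} A. Aldroubi, A. Baskakov and I. Krishtal, Slanted matrices, Banach frames, and sampling, \emph{J. Funct. Anal.} 255 (2008).

\bibitem{AIS} K. Astala, T. Iwaniec and E. Saksman, Beltrami operators in the plane, \emph{Duke Math. J.} 107 (2001).

\bibitem{ABES} P. Auscher, S. Bortz, M. Egert and O. Saari, Nonlocal self-improving properties: a functional analytic approach, \emph{Tunisian J. Math.} 1 (2019).

\bibitem{AM} P. Auscher and J. M. Martell, Weighted norm inequalities, off-diagonal estimates and elliptic operators. Part I, \emph{Adv. Math.} 212 (2007).

\bibitem{BK} A. B\"ottcher and Yu. I. Karlovich, \emph{Carleson Curves, Muckenhoupt Weights, and Toeplitz Operators}, Birkh\"auser, 1997.

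\bibitem{CP} L. Caffarelli and I. Peral, On $W^{1,p}$ estimates for elliptic equations in divergence form, \emph{Comm. Pure Appl. Math.} 51 (1998).

\bibitem{Cal} A. P. Calder\'on, Intermediate spaces and interpolation, the complex method, \emph{Studia Math.} 24 (1964).

\bibitem{CR} R. Coifman and R. Rochberg, Another characterization of BMO, \emph{Proc. Amer. Math. Soc.} 79 (1980).

\bibitem{FSS} Q. Fang, C. E. Shin and Q. Sun, Polynomial control on weighted stability bounds and inversion norms of localized matrices on simple graphs, arXiv preprint, September 2019.

\bibitem{GK} K. Gr\"ochenig and A. Klotz, Norm-controlled inversion in smooth Banach algebras, I, \emph{J. London Math. Soc.} 88 (2013).

\bibitem{GL} K. Gr\"ochenig and M. Leinert, Symmetry and inverse-closedness of matrix algebras and functional calculus for infinite matrices, \emph{Trans. Amer. Math. Soc.} 358 (2006).

\bibitem{HL} T. Hyt\"onen and S. Lappas, Extrapolation of compactness on weighted spaces, \emph{Rev. Mat. Iberoam.} 39 (2023).

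\bibitem{HPR} T. Hyt\"onen, C. P\'erez and E. Rela, Sharp reverse H\"older property for $A_\infty$ weights on spaces of homogeneous type, \emph{J. Funct. Anal.} 263 (2012).

\bibitem{Jaf} S. Jaffard, Propri\'et\'es des matrices ``bien localis\'ees'' pr\`es de leur diagonale et quelques applications, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 7 (1990).

\bibitem{KX} S. Kislyakov and Q. Xu, Interpolation of weighted and vector-valued Hardy spaces, \emph{Trans. Amer. Math. Soc.} 343 (1994).

\bibitem{KB} L. K\"ohldorfer and P. Balazs, Wiener pairs of Banach algebras of operator-valued matrices, arXiv:2407.16416.

\bibitem{Lei} G. Leibowitz, Spectra of discrete Ces\`aro operators, \emph{Tamkang J. Math.} 3 (1972).

\bibitem{MC} Y. Meyer and R. Coifman, \emph{Wavelets: Calder\'on--Zygmund and Multilinear Operators}, Cambridge University Press, 1997.

\bibitem{RSS} K. S. Rim, C. E. Shin and Q. Sun, Stability of localized integral operators on weighted $L^p$ spaces, \emph{Numer. Funct. Anal. Optim.} 33 (2012).

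\bibitem{RdF} J. L. Rubio de Francia, Factorization theory and $A_p$ weights, \emph{Amer. J. Math.} 106 (1984).

\bibitem{Shen} Z. Shen, Bounds of Riesz transforms on $L^p$ spaces for second order elliptic operators, \emph{Ann. Inst. Fourier} 55 (2005).

\bibitem{SS09} C. E. Shin and Q. Sun, Stability of localized operators, \emph{J. Funct. Anal.} 256 (2009).

\bibitem{SS19} C. E. Shin and Q. Sun, Polynomial control on stability, inversion and powers of matrices on simple graphs, \emph{J. Funct. Anal.} 276 (2019).

\bibitem{Shn} I. Ya. Shneiberg, Spectral properties of linear operators in interpolation families of Banach spaces, \emph{Mat. Issled.} 9 (1974).

\bibitem{Spi} I. Spitkovsky, Singular integral operators with PC symbols on the spaces with general weights, \emph{J. Funct. Anal.} 105 (1992).

\bibitem{SW} E. M. Stein and G. Weiss, Interpolation of operators with change of measures, \emph{Trans. Amer. Math. Soc.} 87 (1958).

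\bibitem{Sun} Q. Sun, Wiener's lemma for infinite matrices II, \emph{Constr. Approx.} 34 (2011); arXiv:1001.1457.

\bibitem{Tch} Ph. Tchamitchian, Biorthogonalit\'e et th\'eorie des op\'erateurs, \emph{Rev. Mat. Iberoamericana} 3 (1987).

\bibitem{Tes} R. Tessera, Left inverses of matrices with polynomial decay, \emph{J. Funct. Anal.} 259 (2010); arXiv:0801.1532.

\bibitem{Wol} T. Wolff, A note on interpolation spaces, in \emph{Harmonic Analysis}, Lecture Notes in Math. 908, Springer, 1982.

\end{thebibliography}

\end{document}
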